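\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\tL}{\widetilde{\mathscr{L}}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{ThA}{Theorem \ref{reg}$'$}
\newtheorem*{ThB}{Theorem \ref{uni}$'$}
\theoremstyle{remark}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothness and uniqueness of NLS multi-solitons]{A short proof of smoothness and conditional uniqueness of multi-solitons of the non-linear Schr\"odinger equations}
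\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^ote and Friederich proved that the non-linear Schr\"odinger equations have smooth multi-solitons, and that in the stable and mass-critical cases a multi-soliton is unique among the solutions which converge at a high polynomial rate. We deduce both theorems from one linear estimate: after a correction of finite rank, the flow linearized around the solitons grows at most polynomially. The proof uses no modulation, no higher order energy and no earlier construction of multi-solitons. It gives the same exponential rate in all the Sobolev norms, and uniqueness in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalities on the non-linear Schr\"odinger equations}

Let $f:[0,+\infty)\to\RR$ and $g(z):=zf(|z|^2)$. The equation studied here is
\begin{equation}\label{NLS}\tag{NLS}
\partial_tu=i\big(\Delta u+g(u)\big),\qquad (t,x)\in\RR\times\RR^d.
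\end{equation}
The model case is the pure power
\begin{equation}\label{power}
g(z)=|z|^{p-1}z,\qquad 1<p<1+\frac4{(d-2)_+}.
\end{equation}
A \emph{ground state} of frequency $\omega>0$ is a positive $H^1$ solution of $\Delta Q+g(Q)=\omega Q$; see \cite{BL}. We fix $K\ge2$ ground states $Q_k$ with frequencies $\omega_k$, phases $\gamma_k\in\RR$, positions $x_k^0\in\RR^d$ and pairwise distinct velocities $v_k\in\RR^d$. With $x_k(t):=x_k^0+v_kt$, put
\begin{equation}\label{Gamma}
\big(\Gamma_k(t)w\big)(x):=e^{i\left(\frac12v_k\cdot x+\left(\omega_k-\frac{|v_k|^2}4\right)t+\gamma_k\right)}w\big(x-x_k(t)\big),\quad R_k:=\Gamma_kQ_k,\quad R:=\sum_{k=1}^KR_k.
\end{equation}
Each \emph{soliton} $R_k$ solves \eqref{NLS}. A \emph{multi-soliton} is a solution $u$ such that $\|u(t)-R(t)\|_{H^1}\to0$ as $t\to+\infty$.

For pure powers, multi-solitons with $\|u(t)-R(t)\|_{H^1}\lesssim e^{-2\theta t}$ for some small $\theta>0$ are due to Merle \cite{Mer} if $p=1+\frac4d$, to Martel and Merle \cite{MM} if $p<1+\frac4d$, and to C\^ote, Martel and Merle \cite{CMM} if $p>1+\frac4d$. Martel \cite{Mar} established smoothness and uniqueness for the generalized Korteweg--de Vries equations. For \eqref{NLS}, smoothness and conditional uniqueness are the two main theorems of C\^ote and Friederich \cite{CF}. Cao, Su and Zhang \cite{CSZ} later enlarged the uniqueness class to the rate $t^{-2-\varepsilon}$ in the mass-critical case with $d\le2$, for close frequencies or large relative velocities. Their proof uses the pseudo-conformal symmetry. To our knowledge, the proof in \cite{CF} has remained the only one in the general case. The purpose of this paper is to give a simpler one.

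\subsection{Main results}

We begin with pure powers. Set
\[
\theta_*:=\frac12\min_{j\ne k}\sqrt{\omega_j}\,|v_j-v_k|.
\]

\begin{Th}[Smoothness of multi-solitons]\label{reg}
Let $g$ be given by \eqref{power} with $p\ge3$. Let $s_0=+\infty$ if $p$ is an odd integer, and $s_0=\lfloor p-1\rfloor$ otherwise. For every $\theta\in(0,\theta_*)$ there exist $T_1>0$ and a solution $u$ of \eqref{NLS} such that, for all integers $0\le s\le s_0$, $u\in\cC([T_1,+\infty),H^s)$ and
\begin{equation}\label{rate}
\forall\,t\ge T_1,\qquad\|u(t)-R(t)\|_{H^s}\le C_se^{-2\theta t}.
\end{equation}
\end{Th}

In \cite{CF}, $\theta$ is the small constant of the $H^1$ construction, and the bound is $C_se^{-\frac{2\theta}{s+1}t}$, or $C_se^{-\theta t}$ when $s_0=+\infty$. Estimate \eqref{rate} implies both, as well as the $H^1$ bound itself.

\begin{Th}[Conditional uniqueness]\label{uni}
Let $g$ be given by \eqref{power} with $d\le2$ and $3\le p\le1+\frac4d$. There exists $N$ such that \eqref{NLS} has exactly one solution $u\in\cC([T_1,+\infty),H^1)$ with
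\begin{equation}\label{class}
\|u(t)-R(t)\|_{H^1}=\mathrm O(t^{-N})\qquad\text{as }t\to+\infty.
\end{equation}
\end{Th}

In particular, in this range, the solutions of \cite{Mer,MM} coincide with that of Theorem \ref{reg}. We do not try to optimize $N$.

\subsection{General non-linearities}

We regard $\CC$ as $\RR^2$ and write $\ps ab:=\mathrm{Re}\int a\bar b\,dx$. The differential $Dg(z)$ is a symmetric $\RR$-linear map. As in \cite{CF}, we assume that $g$ is $\cC^1$ and that
\begin{equation}\label{H1}\tag{H1}
|Dg(z)|\lesssim1+|z|^{p-1}\qquad\text{for some }1<p<1+\frac4{(d-2)_+}.
\end{equation}
We normalize $f(0)=0$, which amounts to replacing $u$ by $e^{-if(0)t}u$. Thus $Dg(0)=0$. The linearized operator around a ground state $Q$ is
\[
\cL:=-\Delta+\omega-Dg(Q),\qquad\cL(w_1+iw_2)=L_+w_1+iL_-w_2,
\]
where $L_-=-\Delta+\omega-f(Q^2)$ and $L_+=L_--2Q^2f'(Q^2)$. We say that $L_\pm$ is \emph{positive} on a space if $\ps{L_\pm w}w>0$ for all non-zero real $w\in H^1$ in this space. There are three cases.
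\begin{itemize}
\item[(St)] \emph{Stable case.} $L_+$ is positive on $\{Q,\partial_1Q,\dots,\partial_dQ\}^\perp$.
\item[(Un)] \emph{Unstable case.} There are $e_0>0$ and a non-zero $Y=Y_1+iY_2\in H^1$ such that $i\cL Y=e_0Y$, and $L_+$ is positive on $\{Y_2,\partial_1Q,\dots,\partial_dQ\}^\perp$.
\item[(Cr)] \emph{Critical case.} $g(z)=|z|^{4/d}z$ and $Q$ is radial.
\end{itemize}
Conditions (St) and (Un) follow from the coercivity assumptions (H3) and (H4) of \cite{CF}, restricted to real functions. For pure powers, (St) holds if $p<1+\frac4d$ by \cite{Wei}, and (Un) holds if $p>1+\frac4d$ by \cite{CMM}.

\begin{ThA}
Let $s_0>\frac d2$ be an integer or $+\infty$. Assume \eqref{H1}, that $g\in W^{s_0+1,\infty}_{loc}(\CC)$, and that each $Q_k$ satisfies \textup{(St)}, \textup{(Un)} or \textup{(Cr)}. Then the conclusion of Theorem \ref{reg} holds.
\end{ThA}

\begin{ThB}
Let $d\ge1$. Assume \eqref{H1}, that $g\in W^{2,\infty}_{loc}(\CC)$, and that each $Q_k$ satisfies \textup{(St)} or \textup{(Cr)}. There exists $N$ such that any two solutions in $\cC([T,+\infty),H^1)$ which satisfy \eqref{class} are equal.
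\end{ThB}

These statements contain Theorems \ref{reg} and \ref{uni}; note that $p\ge3$ in \eqref{power} forces $d\le3$. They also contain the two theorems of \cite{CF} on general non-linearities. Indeed, the uniqueness theorem there assumes that $d\le3$, that $z\mapsto f(|z|^2)$ is $\cC^2$ with second differential $\mathrm O(|z|^{4/d-2})$ at infinity, and that $g\in W^{3,\infty}_{loc}$ if $d\ge2$. Hence \eqref{H1} holds with $p=1+\frac4d$. Theorem \ref{reg}$'$ with $s_0=\lfloor\frac d2\rfloor+1$ then gives existence, and Theorem \ref{uni}$'$ gives uniqueness.

\subsection{Outline of the paper and the proofs}

\subsubsection{The main content}

In \cite{CF}, smoothness comes from a sequence of solutions which is already controlled in $H^1$, and from an induction on modified $H^s$ energies. Uniqueness comes from modulating the difference of two solutions and differentiating a non-linear energy, with a second computation in the critical case.

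Here the only energy estimate is a linear one. We add to $\cL$ a multiple of the projection on a finite-dimensional space, so as to make it coercive. The corrected flow around $R$ then grows polynomially in $H^1$, and by duality and interpolation also in $L^2$ (Section \ref{sec:lin}). The space is chosen invariant, so that the correction obeys a differential equation with constant coefficients, up to small errors. All the remaining terms are small enough to absorb a polynomial loss. The smooth multi-soliton is therefore given by the Banach fixed point theorem (Section \ref{sec:ex}). Uniqueness follows from an $L^2$ estimate which does not use smoothness (Section \ref{sec:uni}). The finite-dimensional space is built in the Appendix, by one argument for the three cases.

Several ideas are borrowed. Energies localized with cut-offs in $x/t$ come from \cite{MMT,MM}, and we write ours with the quadratic partition of unity of the IMS formula \cite{CFKS}. The invariant space is modelled on Weinstein's generalized kernel \cite{Wei}, completed by the unstable modes as in \cite{DM,CMM}. The splitting of the finite-dimensional equation is that of Lyapunov and Perron. Contracting a ball of a strong norm for a weaker distance is a device of Kato \cite{Kato}. Multi-solitons were obtained by contraction for large relative velocities in \cite{LLT}, and from growth bounds on the linearized flow for water waves in \cite{MRT}. Much finer linear estimates, which need further spectral assumptions, can be found in \cite{RSS}.

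\subsubsection{Notations}

Throughout, $t\ge1$, the index $s$ is an integer, and operators and vector spaces are real. We write $\mathrm O(t^{-\infty})$ for a quantity which is $\mathrm O(t^{-M})$ for every $M$. The letter $c$ denotes a small positive constant.

We always assume that $g\in W^{s_0+1,\infty}_{loc}$ for some $s_0\ge1$. The comparison principle and elliptic regularity give the classical decay
\begin{equation}\label{decay}
|\partial^\alpha Q(x)|\lesssim_{\alpha,b}e^{-b|x|}\qquad\text{for }|\alpha|\le s_0+2,\quad b<\sqrt\omega.
\end{equation}
Hence $Dg(Q)\in W^{s,\infty}$ for $s\le s_0$, and $Dg(Q)$ and its gradient decay exponentially. We let $\cD$ be the space of functions $\psi$ such that $\psi\in H^s$ for all $s\le s_0$ and $(1+|x|^2)^m\psi\in H^2$ for all $m$.

\section{The linearized flow}\label{sec:lin}

\subsection{A correction of finite rank}

The next statement concerns a single ground state. It is proved in the Appendix.

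\begin{Prop}\label{space}
Let $Q$ satisfy \textup{(St)}, \textup{(Un)} or \textup{(Cr)}. There is a finite-dimensional space $X\subset\cD$, with $L^2$-orthogonal projection $\pi$, such that:
\begin{enumerate}
\item[(i)] the map $\cL i:\psi\mapsto\cL(i\psi)$ sends $X$ into $X$;
\item[(ii)] for $\mu$ large, $\ps{(\cL+\mu\pi)w}w\gtrsim\|w\|_{H^1}^2$ for all $w\in H^1$;
\item[(iii)] in cases \textup{(St)} and \textup{(Cr)}, $(\cL i)^4=0$ on $X$.
\end{enumerate}
\end{Prop}

Let $\cL_k$, $X_k$, $\pi_k$ correspond to $Q_k$. Fix $\mu$ so that all the operators $\tL_k:=\cL_k+\mu\pi_k$ are coercive, and define
\[
V_k:=Dg(R_k),\qquad W_k:=V_k-\mu\Gamma_k\pi_k\Gamma_k^{-1},\qquad V:=\sum_kV_k,\qquad W:=\sum_kW_k.
\]
At a given point, let $x_k(t)$ be the nearest centre. Since $Dg$ is locally Lipschitz and $Dg(0)=0$, we have $|Dg(R)-V|\lesssim\sum_{j\ne k}|R_j|$ at this point. Thus
\begin{equation}\label{VR}
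\|Dg(R)-V\|_{L^\infty}\lesssim e^{-ct}.
\end{equation}

The maps $\Gamma_k(t)^{\pm1}$ are unitary on $L^2$, and bounded on each $H^s$ uniformly in $t$. With $B_k:=\omega_k+\frac{|v_k|^2}4+iv_k\cdot\nabla$, definition \eqref{Gamma} and the gauge invariance of $g$ give
\[
\partial_t\Gamma_k=iB_k\Gamma_k,\qquad\Gamma_k\cL_k\Gamma_k^{-1}=-\Delta+B_k-V_k,\qquad\Gamma_k\tL_k\Gamma_k^{-1}=-\Delta+B_k-W_k.
\]
Consequently, if $w=\Gamma_k^{-1}y$,
\begin{equation}\label{frame}
\partial_ty=i(\Delta+V_k)y+r\quad\Longleftrightarrow\quad\partial_tw=-i\cL_kw+\Gamma_k^{-1}r,
\end{equation}
and the same holds with $W_k$ and $\tL_k$ in place of $V_k$ and $\cL_k$.

\subsection{Polynomial growth of the corrected flow}

The operator $W(t)$ is symmetric. On $H^s$, $-1\le s\le s_0$, it is uniformly bounded and strongly continuous in $t$. Hence the equation
\begin{equation}\label{lin}
\partial_ty=i(\Delta+W)y
\end{equation}
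has a strongly continuous propagator $U(t,\tau)$ on these spaces.

\begin{Prop}\label{growth}
For $0\le s\le s_0$, there exists $m_s\ge0$ such that
\[
\|U(t,\tau)\|_{H^s\to H^s}\lesssim_s\tau^{m_s}\qquad\text{for }1\le t\le\tau.
\]
\end{Prop}

\begin{proof}
\underline{Step 1}: Estimate in $H^1$. By normalizing a partition of unity, choose smooth real functions $\phi_k$, constant outside a compact set, such that $\sum_k\phi_k^2=1$ and $\phi_k=1$ near $v_k$. Put $\chi_k(t,x):=\phi_k(x/t)$, $w_k:=\Gamma_k^{-1}(\chi_ky)$, and
\[
H(t):=\sum_k\ps{\tL_kw_k}{w_k}.
\]
Since $\tL_k$ is coercive and $y=\sum_k\chi_k^2y$, the quantity $H$ is equivalent to $\|y\|_{H^1}^2$, uniformly in $t$.

Suppose first that $y$ is $\cC^1$ in time with values in $H^3$, and set $h:=\partial_ty-i(\Delta+W)y$. Then
\[
\partial_t(\chi_ky)=i(\Delta+W_k)(\chi_ky)-2i\nabla\chi_k\cdot\nabla y+r_k,
\]
where
\[
r_k=(\partial_t\chi_k-i\Delta\chi_k)y+i\Big(\sum_{j\ne k}\chi_kW_j+(\chi_k-1)W_k-W_k(\chi_k-1)\Big)y+\chi_kh.
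\]
The derivatives of $\chi_k$ are $\mathrm O(1/t)$ in $W^{1,\infty}$. For some $\delta>0$, the function $\chi_k-1$ vanishes for $|x-v_kt|\le\delta t$, and $\chi_k$ vanishes for $|x-v_jt|\le\delta t$ if $j\ne k$. The decay of $Dg(Q_j)$, of its gradient and of the elements of $X_j$ therefore gives
\[
\|r_k\|_{H^1}\lesssim t^{-1}\|y\|_{H^1}+\|h\|_{H^1}.
\]
By \eqref{frame} and $\ps{\tL_kw_k}{i\tL_kw_k}=0$,
\[
H'=2\sum_k\big\langle(-\Delta+B_k-W_k)(\chi_ky),\,-2i\nabla\chi_k\cdot\nabla y+r_k\big\rangle.
\]
The terms with $r_k$ are $\mathrm O(\|y\|_{H^1}\|r_k\|_{H^1})$. In the others, $(-\Delta+B_k-W_k)(\chi_ky)$ differs from $-\chi_k\Delta y$ by $\mathrm O(\|y\|_{H^1})$ in $L^2$, while $\|\nabla\chi_k\cdot\nabla y\|_{L^2}\lesssim t^{-1}\|y\|_{H^1}$. What is left is
\[
4\Big\langle\Delta y,\,i\Big(\sum_k\chi_k\nabla\chi_k\Big)\cdot\nabla y\Big\rangle,
\]
and this vanishes because $\sum_k\chi_k^2=1$. We have proved that
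\[
|H'|\lesssim t^{-1}H+\|y\|_{H^1}\|h\|_{H^1}.
\]
If $y$ is an $H^1$ solution of \eqref{lin}, apply this to a spatial mollification $J_\varepsilon y$. The corresponding $h=i(J_\varepsilon W-WJ_\varepsilon)y$ tends to $0$ in $L^1_{loc}(H^1)$. In the limit $|H'|\lesssim H/t$, so that for some $m_0$ and in \emph{both} directions of time,
\begin{equation}\label{twosided}
\|U(t,\tau)\|_{H^1\to H^1}\lesssim\max(t,\tau)^{m_0},\qquad t,\tau\ge1.
\end{equation}

\underline{Step 2}: Estimate in $L^2$. As $\Delta+W$ is symmetric, $\ps{iy}{\tilde y}$ is constant for any two $H^1$ solutions of \eqref{lin}. In other words,
\[
\ps{iU(t,\tau)a}b=\ps{ia}{U(\tau,t)b}\qquad\text{for }a,b\in H^1.
\]
By duality, \eqref{twosided} also holds in $H^{-1}$. By interpolation, it holds in $L^2$.

\underline{Step 3}: Estimate in $H^s$. Let $1\le s\le s_0$. If $y$ is an $H^s$ solution of \eqref{lin}, then $\partial_jy$ solves the same equation with the source $i[\partial_j,W]y$. The commutator is uniformly bounded on $H^{s-1}$, since $V$ is bounded in $W^{s,\infty}$ and $X_k\subset H^s$. Duhamel's formula in $H^{s-1}$ gives the result by induction, with $m_s=2m_{s-1}+1$.
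\end{proof}

\subsection{The finite-dimensional directions}

Let $\mathbf X:=X_1\times\dots\times X_K$, with the $L^2$ scalar product, and
\[
\Pi(t)z:=\big(\pi_k\Gamma_k(t)^{-1}z\big)_k\in\mathbf X,\qquad\Pi(t)^*\ell=\sum_k\Gamma_k(t)\ell_k.
\]
Then $V=W+\mu\Pi^*\Pi$. Let $A$ be the block diagonal operator on $\mathbf X$ whose $k$-th block $A_k$ is the adjoint of $\cL_ki:X_k\to X_k$. It does not depend on time.

\begin{Lem}\label{ode}
There are operators $E(t):L^2\to\mathbf X$, of norm $\mathrm O(t^{-\infty})$, with the following property. If $z\in\cC(I,H^1)$ solves $\partial_tz=i(\Delta+V)z+F$ on an interval $I$, with $F\in\cC(I,H^{-1})$, then
\[
(\Pi z)'=A\Pi z+Ez+\Pi F.
\]
\end{Lem}

\begin{proof}
By \eqref{frame}, $w=\Gamma_k^{-1}z$ solves $\partial_tw=-i\cL_kw+\Gamma_k^{-1}\big(i(V-V_k)z+F\big)$. For $\psi\in X_k$, Proposition \ref{space}(i) gives
\[
\ps{-i\cL_kw}\psi=\ps w{\cL_ki\psi}=\ps{\pi_kw}{\cL_ki\psi}=\ps{A_k\pi_kw}\psi.
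\]
So the formula holds with $(Ez)_k:=\pi_k\Gamma_k^{-1}i(V-V_k)z$. Finally $\|V_j(i\Gamma_k\psi)\|_{L^2}=\mathrm O(t^{-\infty})$ for $j\ne k$, because $\psi\in\cD$.
\end{proof}

\section{Existence of smooth multi-solitons of \eqref{NLS}}\label{sec:ex}

We prove Theorem \ref{reg}$'$. The function $u=R+z$ solves \eqref{NLS} if and only if
\begin{equation}\label{eqz}
\partial_tz=i(\Delta+V)z+F(z),\qquad F(z):=i\Big(g(R+z)-\sum_kg(R_k)-Vz\Big).
\end{equation}
Choose $\lambda\in(2\theta,2\theta_*)$ such that no eigenvalue of $A$ has real part $-\lambda$, and let $s_1:=\lfloor\frac d2\rfloor+1\le s_0$. For $T\ge1$, consider
\[
\cB:=\big\{z\in\cC([T,+\infty),L^2):\ \|z(t)\|_{L^2}\le e^{-\lambda t},\ \|z(t)\|_{H^{s_1}}\le e^{-2\theta t}\text{ for all }t\ge T\big\}.
\]
By weak lower semicontinuity of the norm, $\cB$ is complete for
\[
\dist(z,\tilde z):=\sup_{t\ge T}e^{\lambda t}\|z(t)-\tilde z(t)\|_{L^2}.
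\]
The Gagliardo--Nirenberg inequality shows that on $\cB$
\begin{equation}\label{Linf}
\|z(t)\|_{L^\infty}\lesssim e^{-\beta t},\qquad\beta:=\Big(1-\frac d{2s_1}\Big)\lambda+\frac d{2s_1}\,2\theta\in(2\theta,\lambda).
\end{equation}
The constants in Steps 1 and 2 do not depend on $T$.

\subsection{\underline{Step 1}: Estimates of the non-linear term}

\begin{Lem}\label{nonlin}
For $z,\tilde z\in\cB$ and $s_1\le s\le s_0$,
\begin{align}
\|F(0)\|_{H^s}&\lesssim_se^{-(\lambda+c)t},\label{F0}\\
\|F(z)-F(\tilde z)\|_{L^2}&\lesssim e^{-ct}\|z-\tilde z\|_{L^2},\label{Flip}\\
\|F(z)\|_{H^s}&\lesssim_se^{-\beta t}+e^{-ct}\|z\|_{H^s}.\label{Ftame}
\end{align}
\end{Lem}

\begin{proof}
We claim that for $|\alpha|\le s$,
\[
|\partial^\alpha F(0)|\lesssim\sum_{j\ne k}\ \sum_{|\alpha'|,|\alpha''|\le s}|\partial^{\alpha'}R_j|\,|\partial^{\alpha''}R_k|.
\]
For $\alpha=0$, write $F(0)=i\sum_k\int_0^1\big(Dg(\sigma R)-Dg(\sigma R_k)\big)R_k\,d\sigma$. For $\alpha\ne0$, the chain rule expresses $\partial^\alpha g(R)$ as a sum of terms $D^mg(R)(\partial^{\alpha_1}R_{k_1},\dots,\partial^{\alpha_m}R_{k_m})$ with $1\le m\le s$. A term with two different indices $k_l$ obeys the bound. If all the indices equal $k$, subtract the corresponding term of $\partial^\alpha g(R_k)$ and use that $D^mg$ is locally Lipschitz. This proves the claim. Estimate \eqref{F0} follows from \eqref{decay} and $\lambda<2\theta_*$.

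Next,
\begin{equation}\label{a}
F(z)-F(\tilde z)=ia\,(z-\tilde z),\qquad a:=\int_0^1Dg\big(R+\sigma z+(1-\sigma)\tilde z\big)\,d\sigma-V.
\end{equation}
By \eqref{VR} and \eqref{Linf}, $\|a\|_{L^\infty}\lesssim e^{-ct}$, whence \eqref{Flip}. Now take $\tilde z=0$ and recall Moser's inequalities \cite[Chapter 13, \S3]{Tay}:
\[
\|az\|_{H^s}\lesssim\|a\|_{L^\infty}\|z\|_{H^s}+\|a\|_{H^s}\|z\|_{L^\infty},\qquad\|h(w)\|_{H^s}\le C(\|w\|_{L^\infty})\|w\|_{H^s}.
\]
The second one requires $h(0)=0$. It involves only local bounds on the derivatives of $h$ up to order $s$, so by mollification it applies to $h=Dg\in W^{s,\infty}_{loc}$. It gives $\|a\|_{H^s}\lesssim1+\|z\|_{H^s}$. Then \eqref{Ftame} follows from the first inequality, \eqref{Linf} and \eqref{F0}.
\end{proof}

\subsection{\underline{Step 2}: The contraction}

Let $\mathcal P$ be the spectral projection of $A$ for the eigenvalues of real part less than $-\lambda$. Put $G(\sigma):=e^{\sigma A}\mathcal P$ for $\sigma>0$ and $G(\sigma):=-e^{\sigma A}(1-\mathcal P)$ for $\sigma<0$. By the choice of $\lambda$, $|G(\sigma)|\lesssim e^{-\lambda\sigma-c|\sigma|}$. For $z\in\cB$, define
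\begin{align*}
\ell_z(t)&:=\int_T^{+\infty}G(t-\tau)\big(Ez+\Pi F(z)\big)(\tau)\,d\tau,\\
\Phi(z)(t)&:=-\int_t^{+\infty}U(t,\tau)\big(i\mu\Pi^*\ell_z+F(z)\big)(\tau)\,d\tau.
\end{align*}
The estimates below show that the integrals converge. Thus
\begin{equation}\label{system}
\ell_z'=A\ell_z+Ez+\Pi F(z),\qquad\partial_t\Phi(z)=i(\Delta+W)\Phi(z)+i\mu\Pi^*\ell_z+F(z).
\end{equation}
Since $t/\tau\le1+|t-\tau|$, convolution with $G$ preserves bounds of the form $Ct^{-M}e^{-\lambda t}$. By Lemma \ref{ode}, \eqref{F0} and \eqref{Flip},
\[
|\ell_0(t)|\lesssim t^{-m_0-1}e^{-\lambda t},\qquad|\ell_z(t)-\ell_{\tilde z}(t)|\lesssim t^{-m_0-1}e^{-\lambda t}\dist(z,\tilde z).
\]
The same bounds hold for $F(0)$ and $F(z)-F(\tilde z)$ in $L^2$. Proposition \ref{growth} with $s=0$ then yields
\begin{equation}\label{contr}
\dist(\Phi(0),0)\lesssim T^{-1},\qquad\dist(\Phi(z),\Phi(\tilde z))\lesssim T^{-1}\dist(z,\tilde z).
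\end{equation}
Moreover $\|\Pi^*\ell_z\|_{H^s}\lesssim_se^{-\lambda t}$. So Proposition \ref{growth} and \eqref{Ftame} give, for $s_1\le s\le s_0$,
\begin{equation}\label{volterra}
\|\Phi(z)(t)\|_{H^s}\le C_s\int_t^{+\infty}\tau^{m_s}\big(e^{-\beta\tau}+e^{-c\tau}\|z(\tau)\|_{H^s}\big)\,d\tau.
\end{equation}
For $s=s_1$ the right-hand side is $\mathrm o(e^{-2\theta t})$, uniformly on $\cB$. Together with \eqref{contr}, this shows that $\Phi$ is a contraction of $\cB$ when $T$ is large. We fix such a value $T=T_1$, and from now on $z$ denotes the fixed point.

\subsection{\underline{Step 3}: Estimates in $H^s$}

Let $s_1\le s\le s_0$. Put $I(t):=C_s\int_t^{+\infty}\tau^{m_s}e^{-c\tau}d\tau$, and choose $M_s$ such that $C_s\int_t^{+\infty}\tau^{m_s}e^{-\beta\tau}d\tau\le M_se^{-2\theta t}$ for $t\ge1$. Consider the set of all $y\in\cB$ such that
\[
\forall\,t\ge T_1,\qquad\|y(t)\|_{H^s}\le M_se^{-2\theta t}e^{I(t)}.
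\]
It is closed and contains $0$. It is preserved by $\Phi$, since for such $y$ the right-hand side of \eqref{volterra} is at most $M_se^{-2\theta t}+M_se^{-2\theta t}(e^{I(t)}-1)$. Hence it contains $z$. This proves $\|z(t)\|_{H^s}\lesssim_se^{-2\theta t}$, with $T_1$ independent of $s$. The formula $z=\Phi(z)$ then shows that $z$ is continuous with values in $H^s$.

\subsection{\underline{Step 4}: Conclusion of the proof of Theorem \ref{reg}$'$}

Set $\xi:=\Pi z-\ell_z$. By \eqref{system} and $V=W+\mu\Pi^*\Pi$,
\[
\partial_tz=i(\Delta+V)z+F(z)-i\mu\Pi^*\xi.
\]
To obtain \eqref{eqz}, it remains to see that $\xi=0$. Lemma \ref{ode} and \eqref{system} give
\[
\xi'=(A-\mu\Pi i\Pi^*)\xi=\big(\widetilde A+\mathrm O(t^{-\infty})\big)\xi,
\]
where $\widetilde A$ is block diagonal with blocks $A_k-\mu\pi_ki\pi_k$. The adjoint of the $k$-th block is $\tL_ki:X_k\to X_k$. The flow of $\psi'=\tL_ki\psi$ preserves the positive definite form $\ps{\tL_ki\psi}{i\psi}$, so $e^{t\widetilde A}$ is bounded for $t\in\RR$. As $\xi(t)\to0$ at infinity, Duhamel's formula gives $|\xi(t)|\lesssim\int_t^{+\infty}\tau^{-2}|\xi(\tau)|\,d\tau$. By Gr\"onwall's lemma, $\xi=0$. Thus $u=R+z$ solves \eqref{NLS} and satisfies \eqref{rate}. \qed

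\section{Conditional uniqueness for multi-solitons of \eqref{NLS}}\label{sec:uni}

We prove Theorem \ref{uni}$'$, using Section \ref{sec:lin} with $s_0=1$. Put $\nu:=\frac12\min(1,p-1)$ and fix an integer $N$ such that
\begin{equation}\label{N}
\nu N>m_0+5.
\end{equation}
Let $u$ and $\tilde u$ be two solutions which satisfy \eqref{class}. The implicit constants may now depend on them, but $N$ does not. As in \eqref{a}, their difference $z:=u-\tilde u$ solves
\[
\partial_tz=i(\Delta+V)z+F,\qquad F=iaz,\qquad a:=\int_0^1Dg\big(\sigma u+(1-\sigma)\tilde u\big)\,d\sigma-V.
\]

Define $q\in(2,+\infty)$ by $\frac2q=\frac d2-\frac d{p+1}$. On the time interval $I_n:=[n,n+1]$, we denote by $\|\cdot\|_n$ the norm of $L^\infty_tL^2_x\cap L^q_tL^{p+1}_x$, and by $\|\cdot\|_n^*$ the norm of $L^1_tL^2_x+L^{q'}_tL^{(p+1)/p}_x$. If $y\in\cC(I_n,H^1)$ solves $\partial_ty=i(\Delta+W)y+h$, then
\begin{equation}\label{stri}
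\|y\|_n\lesssim\|y(t_0)\|_{L^2}+\|h\|_n^*\qquad\text{for any }t_0\in I_n,
\end{equation}
uniformly in $n$. For $W=0$ this is the Strichartz estimate \cite[Theorem 2.3.3]{Caz}. Since $W$ is uniformly bounded on $L^2$, the term $iWy$ is absorbed after cutting $I_n$ into a fixed number of short intervals.

\subsection{Control of the source term}

Let $\rho:=|u-R|+|\tilde u-R|$ and $\delta:=t^{-N/2}$. Where $\rho\le\delta$, we have $|a|\lesssim\delta+e^{-ct}$, by \eqref{VR} and the local Lipschitz bound on $Dg$. Where $\rho>\delta$, \eqref{H1} gives $|a|\lesssim1+\rho^{p-1}\lesssim(\rho/\delta)^{p-1}$. The Sobolev embedding and \eqref{class} give $\|\rho\|_{L^{p+1}}\lesssim t^{-N}$. Hence $a$ is $\mathrm O(t^{-\nu N})$ in $L^\infty+L^{\frac{p+1}{p-1}}$. By H\"older's inequality and $q'<q$,
\begin{equation}\label{source}
\|F\|_n^*\lesssim n^{-\nu N}\|z\|_n.
\end{equation}

\subsection{Control of the finite-dimensional directions}

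For $n$ large, $Z_n:=\sup_{j\ge n}\|z\|_j$ is finite, because $z$ is bounded in $H^1$. By Proposition \ref{space}(iii), $A^4=0$, so $|e^{\sigma A}|\lesssim(1+|\sigma|)^3$. Since $\Pi z=\mathrm O(t^{-N})$ and $N>3$, Lemma \ref{ode} can be integrated from infinity:
\[
\Pi z(t)=-\int_t^{+\infty}e^{(t-\tau)A}(Ez+\Pi F)(\tau)\,d\tau.
\]
As $X_k\subset L^2\cap L^{p+1}$, we have $\int_{I_j}|\Pi F|\,dt\lesssim\|F\|_j^*$. So \eqref{source} gives, for $t\in I_n$,
\[
|\Pi z(t)|\lesssim\sum_{j\ge n}j^{3-\nu N}\|z\|_j\lesssim n^{4-\nu N}Z_n.
\]
Therefore
\begin{equation}\label{h}
\partial_tz=i(\Delta+W)z+h,\qquad h:=i\mu\Pi^*\Pi z+F,\qquad\|h\|_n^*\lesssim n^{4-\nu N}Z_n.
\end{equation}

\subsection{End of the proof}

Let $\eta_j:=z(j)-U(j,j+1)z(j+1)$. Applying \eqref{stri} to $z-U(\cdot,j+1)z(j+1)$, we get $\|\eta_j\|_{L^2}\lesssim\|h\|_j^*$. By Proposition \ref{growth} and $N>m_0$, $U(n,j)z(j)\to0$ in $L^2$ as $j\to+\infty$. The series $\sum_{j\ge n}U(n,j)\eta_j$ thus telescopes to $z(n)$. By \eqref{stri} and \eqref{h},
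\[
\|z\|_n\lesssim\|z(n)\|_{L^2}+\|h\|_n^*\lesssim\sum_{j\ge n}j^{m_0}\|h\|_j^*\lesssim n^{m_0+5-\nu N}Z_n.
\]
By \eqref{N}, the right-hand side is non-increasing in $n$, so $Z_n\lesssim n^{m_0+5-\nu N}Z_n$. This forces $Z_n=0$ for $n$ large. Hence $u=\tilde u$ for large times, and then on $[T,+\infty)$ by uniqueness for the Cauchy problem in $H^1$ \cite{Kato,Caz}. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Two elementary facts}

(a) \emph{If $X\subset L^2$ is finite-dimensional, with projection $\pi$, and $\ps{\cL w}w>0$ for all non-zero $w\in H^1\cap X^\perp$, then $\cL+\mu\pi$ is coercive on $H^1$ for $\mu$ large. The same holds for $L_+$ on real functions.}

Otherwise there are $w_n$ with $\|w_n\|_{H^1}=1$ and $\ps{\cL w_n}{w_n}+n\|\pi w_n\|_{L^2}^2\le\frac1n$. We may assume that $w_n\rightharpoonup w$ in $H^1$. Then $\pi w=0$. Since $Dg(Q)$ decays, $\ps{Dg(Q)w_n}{w_n}\to\ps{Dg(Q)w}w$. Hence $\ps{\cL w}w\le0$, and $w=0$. But then $\liminf\ps{\cL w_n}{w_n}\ge\min(1,\omega)$, a contradiction.

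\smallskip
(b) \emph{If $\psi\in H^1$, $h\in\cD$, $\mathrm{Re}\,\zeta>0$ and $(-\Delta+\zeta)\psi=Dg(Q)\psi+h$, then $\psi\in\cD$.}

Indeed, the right-hand side belongs to $L^2$ with every polynomial weight. Dividing its Fourier transform by $|\xi|^2+\zeta$ gives the weighted $H^2$ bounds. The $H^s$ bounds follow by induction from $Dg(Q)\in W^{s,\infty}$.

\subsection*{Proof of Proposition \ref{space}}

We use the identities
\[
L_-Q=0,\qquad L_+\partial_jQ=0,\qquad L_-(x_jQ)=-2\partial_jQ.
\]
Since $Q>0$, the operator $L_-$ is non-negative and its kernel is $\RR Q$ \cite[Section XIII.12]{RS}. By \eqref{decay}, the products of $Q$ and $\partial_jQ$ by polynomials belong to $\cD$.

\smallskip
\underline{Step 1}: There is a real function $P$ such that $P,L_-P\in\cD$ and
\begin{equation}\label{P}
\begin{gathered}
L_+L_-P\in\Span(P,Q),\qquad\ps P{\partial_jQ}=0\quad(1\le j\le d),\\
L_+\text{ is positive on }Z:=\{P,Q,\partial_1Q,\dots,\partial_dQ\}^\perp.
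\end{gathered}
\end{equation}

In case (St), take $P=0$.

In case (Un), take $P=Y_2$. We have $(-\Delta+\omega+ie_0)Y=Dg(Q)Y$, so $Y\in\cD$ by (b). The relations $L_+Y_1=e_0Y_2$ and $L_-Y_2=-e_0Y_1$ give $L_+L_-P=-e_0^2P$ and $\ps P{\partial_jQ}=0$. Positivity is part of the assumption.

In case (Cr), take $P=|x|^2Q$. With $\Lambda Q:=\frac d2Q+x\cdot\nabla Q$, one has $L_-P=-4\Lambda Q$ and $L_+\Lambda Q=-2\omega Q$. Also $\ps P{\partial_jQ}=0$ by symmetry. We use two classical results: $L_+$ is non-negative on $Q^\perp$ \cite[Proposition 2.7]{Wei}, and its kernel is spanned by the $\partial_jQ$ \cite{Wei,Kwo}. Let $w\in Z$ satisfy $\ps{L_+w}w=0$. Then $w$ minimizes the quadratic form on $Q^\perp$, so $L_+w\in\RR Q$, and $w=\alpha\Lambda Q+b\cdot\nabla Q$ for some $\alpha\in\RR$, $b\in\RR^d$. Orthogonality to the $\partial_jQ$ gives $b=0$. Since $\ps{\Lambda Q}P=-\int|x|^2Q^2\,dx\ne0$, orthogonality to $P$ gives $\alpha=0$.

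\smallskip
\underline{Step 2}: There is a real function $S\in\cD$ such that $L_+S\in\Span(P,Q)$ and $\ps SQ\ne0$.

By (a), $L_+$ is coercive on $Z\cap H^1$. The Lax--Milgram theorem provides $S\in Q+(Z\cap H^1)$ such that $\ps{L_+S}w=0$ for all $w\in Z\cap H^1$. Thus $L_+S=\alpha P+\alpha'Q+b\cdot\nabla Q$. Pairing with $b\cdot\nabla Q$ shows that $b\cdot\nabla Q=0$. Finally $\ps SQ=\|Q\|_{L^2}^2$, and $S\in\cD$ by (b).

\smallskip
\underline{Step 3}: Conclusion. Define $X:=X^++iX^-$, where
\[
X^+:=\Span(P,Q,x_1Q,\dots,x_dQ),\qquad X^-:=\Span(L_-P,S,\partial_1Q,\dots,\partial_dQ).
\]
We have $\cL i(\psi_1+i\psi_2)=-L_+\psi_2+iL_-\psi_1$, together with $L_-X^+\subset X^-$ and $L_+X^-\subset X^+$. This is (i). In cases (St) and (Cr), $L_+L_-P\in\RR Q$, so $\cL i$ acts according to
\[
\RR\,iS\to\Span(P,Q)\to\RR\,iL_-P\to\RR Q\to0,\qquad\RR\,x_jQ\to\RR\,i\partial_jQ\to0.
\]
This is (iii).

By (a), property (ii) follows if $L_\pm$ is positive on $(X^\pm)^\perp$. For $L_-$ this holds because its kernel $\RR Q$ is not orthogonal to $S$. Let $w\perp X^+$. As the $\partial_jQ$ are orthogonal to $P$ and $Q$, we can write $w=w'+b\cdot\nabla Q$ with $w'\in Z$. Then $\ps{L_+w}w=\ps{L_+w'}{w'}$, which is positive by \eqref{P} unless $w'=0$. If $w'=0$, then $0=\ps w{x_jQ}=-\frac12b_j\|Q\|_{L^2}^2$ for all $j$, so $w=0$. \qed

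\end{document}
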